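\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\rel}{\mathrel{\mathfrak{s}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\FinSat}{\mathit{FinSat}}
\newcommand{\FOT}{\ensuremath{\mathcal{L}^2}}
\newcommand{\LtoT}{\ensuremath{\mathcal{L}^21\mathrm{T}}}
\newcommand{\LtoPO}{\ensuremath{\mathcal{L}^21\mathrm{PO}}}
\newcommand{\NExpTime}{\textup{\textsc{NExpTime}}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\sizeOf}[1]{\lVert #1 \rVert}

\title{A Short Proof that Finite Satisfiability is Decidable for
Two-Variable Logic with one Transitive Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
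\maketitle

\section{Introduction}
\label{sec:intro}

Restricting relational first-order logic with equality to the variables $x$
and $y$ yields the \emph{two-variable fragment}, $\FOT$. Its satisfiable
formulas have models of exponential size, and its satisfiability problem is
\NExpTime-complete~\cite{GKV}. Transitivity cannot be expressed in $\FOT$, but
it can be imposed from outside. Following~\cite{PH}, we write $\LtoT$ for the
logic in which one distinguished binary predicate $\ft$ must denote a
transitive relation, and $\LtoPO$ for the logic in which it must denote a
strict partial order. In both, the formula
$\forall x\,\neg\ft(x,x)\wedge\forall x\exists y\,\ft(x,y)$ has only infinite
models, so finite satisfiability ($\FinSat$) is a problem in its own right.

Earlier work gives the following picture.
(i)~With one equivalence relation, or one linear order, both satisfiability and
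finite satisfiability remain \NExpTime-complete~\cite{KO,Otto}.
(ii)~With two equivalence relations they become
2-\NExpTime-complete~\cite{KMPT}.
(iii)~With three equivalence relations, or two transitive relations, they are
undecidable~\cite{KO,Kie05}.
(iv)~General satisfiability for $\LtoT$ has, to our knowledge, been decided
only for fragments; see~\cite{ST,MT}.
(v)~Pratt-Hartmann~\cite{PH} proved that every finitely satisfiable
$\LtoT$-formula has a model of triply exponential size, which puts
$\FinSat(\LtoT)$ in 3-\NExpTime; for $\LtoPO$ he obtained bounds one
exponential lower. The problem $\FinSat(\LtoT)$ is
2-\ExpTime-hard~\cite{Kie03}.
This article gives a short, self-contained proof of all the upper bounds
in~(v) (Theorems~\ref{theo:PO} and~\ref{theo:T}).

The proof in~\cite{PH}, of which we know no later simplification, passes
through a series of logics. It translates $\LtoT$ into $\LtoPO$ by coding
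cliques and pairs of cliques with new predicates. It eliminates the other
binary predicates by means of a special normal form and resolution. It then
breaks the result into formulas of thirteen basic forms, and shrinks their
models using a theory of factorizations into blocks. We use none of this
apparatus, and never rewrite the formula once it is in Scott normal form.
Instead, we prove one statement about coloured partial orders
(Theorem~\ref{theo:orders}) and apply it directly to the cliques of a model.
Two changes account for most of the saving. First, we cut a partial order only
when it is minimal, and only inside an interval whose two ends see the same
colours above and below. There, comparable witnesses are always available
outside the interval, and minimality makes the down-sets of equally coloured
points nested, so that no blocks are needed. Second, binary predicates are
filled in after the order has been shrunk, by a single construction which serves
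for both logics.

Several ideas are inherited. From~\cite{PH} come the treatment of isomorphism
types of cliques as colours, and the two-stage plan of Sec.~\ref{sec:orders}:
thin the order and excise the part between two similar cuts; then merge similar
points, keeping two copies of each. Szwast and Tendera~\cite{ST} classify
cliques by the types above and below them. Our `tied' colours behave like
dependent letters in trace theory~\cite{DR}, and the relation $\sqsubset$ of
Lemma~\ref{lma:size} is a two-sided form of the transitive filtration of modal
logic~\cite{BRV}. Kings, courts and cyclic witnessing are due to Gr\"adel,
Kolaitis and Vardi~\cite{GKV}. That cliques may be taken small
(Lemma~\ref{lma:cliques}) was derived in~\cite{ST} from a result of~\cite{KO};
our direct proof adapts a witness-selection argument used for linear orders
in~\cite{BG} (see also~\cite{FKM}).

An example shows why models must be rebuilt, and not merely pruned. Arrange
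points $a_0,\dots,a_{4k-1}$ ($k\geq 2$) in a cycle, put each even-numbered
point below its two neighbours, and colour $a_i$ with $i \bmod 4$. Suppose that
each point must be comparable with points of both neighbouring colours, and
incomparable with points of all four colours. The whole order meets these
demands, but no non-empty proper subset does. Merging points of equal colour
leaves four points and violates the second demand; taking two disjoint copies
of the result repairs it. The general case is harder because a formula may also
require all points of two given colours to be comparable. This can force long
chains, and it prevents us from keeping the two copies apart.

\section{Preliminaries}
\label{sec:prelims}

As in~\cite{PH}, signatures consist of unary and binary predicates, and
$\sizeOf{\phi}$ is the length of $\phi$. Free variables may be existentially
quantified, so we consider only sentences. Structures $\fA,\fB$ have domains
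$A,B$, and always interpret $\ft$ as a transitive relation. The \emph{1-type}
of an element is the set of literals in $x$ that it satisfies; a signature
$\sigma$ admits at most $2^{|\sigma|}$ 1-types. The \emph{2-type}
$\tp^\fA[a,b]$ of distinct elements $a,b$ is the set of literals in $x,y$ that
they satisfy.

A formula is in \emph{normal form}, with \emph{multiplicity} $m\geq 1$, if it
has the shape
\begin{equation}
\forall x\forall y\,(x=y\vee\eta)\ \wedge\
\bigwedge_{h=1}^{m}\forall x\exists y\,(x\neq y\wedge\theta_h),
\label{eq:nf}
\end{equation}
where $\eta$ and the $\theta_h$ are quantifier-free. Given a model $\fA$
of~\eqref{eq:nf}, we fix, for each $a\in A$ and each $h$, one element $b\neq a$
with $\fA\models\theta_h[a,b]$. These at most $m$ elements are the
\emph{witnesses} of $a$.

\begin{lemma}[Scott~\cite{Scott}; see~\cite{GKV}]
\label{lma:nf}
For every $\FOT$-sentence $\phi$ there is a normal-form sentence $\phi'$, of
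size polynomial in $\sizeOf{\phi}$, such that $\phi'$ entails $\phi$, and every
model of $\phi$ with at least two elements expands to a model of $\phi'$.
\end{lemma}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Repeatedly replace an innermost quantified
subformula, say $\exists y\,\psi$, by $p(x)$ with $p$ fresh, and record the
axioms $\forall x\forall y\,(\psi\rightarrow p(x))$ and
$\forall x\exists y\,(p(x)\rightarrow\psi)$. Conjoining these axioms with the
universal closure of what remains gives a sentence
$\forall x\forall y\,\chi\wedge\bigwedge_h\forall x\exists y\,\chi_h$. Put
$\eta=\chi(x,y)\wedge\chi(x,x)$ and $\theta_h=\chi_h(x,y)\vee\chi_h(x,x)$.
\end{proof}

Partial orders are strict. We write $a\sim b$, and call $a$ and $b$
\emph{incomparable}, if $a\neq b$ and neither $a<b$ nor $a>b$. A pair $a<b$ is
\emph{covering} if no point lies between its members. The \emph{height} of a
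finite order is the largest number of points in a chain.

Call two elements of a structure equivalent if they are equal or $\ft$ holds
between them in both directions. The equivalence classes are the
\emph{cliques}. For distinct cliques $K,K'$, write $K<K'$ if $\ft$ holds from
some element of $K$ to some element of $K'$. By transitivity, it then holds from
every element of $K$ to every element of $K'$, and $<$ is a partial order on
the cliques.

\section{Coloured partial orders}
\label{sec:orders}

This section contains the combinatorial core of the proof: a finite partial
order with $N$ colours can be replaced by one with $2^{O(N^3)}$ points
(Theorem~\ref{theo:orders}). We first say what the replacement must preserve,
then bound its height, and finally bound its size.

\subsection{Substitutes}

A \emph{coloured order} is a finite, non-empty partial order in which every
point has one colour. A \emph{$\beta$-point} is a point of colour $\beta$. A
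coloured order $Q$ is a \emph{substitute} for a coloured order $P$ if there is a
colour-preserving map $f\colon Q\rightarrow P$ such that, for each
$\mathfrak{s}\in\{<,>,\sim\}$:
\begin{description}
\item[(S1)] every colour occurring in $P$ occurs in $Q$;
\item[(S2)] if $q\rel q'$ in $Q$, then $p\rel p'$ in $P$ for some $p,p'$ with
the respective colours of $q,q'$;
\item[(S3)] if $q\in Q$ and $f(q)\rel p$ in $P$, then $q\rel q'$ in $Q$ for some
$q'$ with the colour of $p$.
\end{description}
Every coloured order is a substitute for itself. By composing maps, a
substitute for a substitute for $P$ is a substitute for $P$.

Two colours $\alpha,\beta$, possibly equal, are \emph{tied} in $P$ if no
$\alpha$-point is incomparable with a $\beta$-point. Two points are \emph{tied}
if their colours are. For $\sim$, condition (S2) thus says that distinct points
of $Q$ are comparable whenever their colours are tied in $P$.

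\subsection{Reducing the height}

The \emph{weight} of a coloured order is its number of points plus its number
of pairs $a<b$. The order is \emph{reduced} if it has no substitute of smaller
weight. The \emph{outlook} of a point consists of two sets: the colours
occurring strictly below it, and the colours occurring strictly above it.

\begin{lemma}
\label{lma:interval}
Let $P$ be a reduced coloured order with at most $N$ colours. If $p<q$ have the
same outlook, then the interval $I=\{c\mid p<c<q\}$ has fewer than $4^{N^2}$
points.
\end{lemma}
\begin{proof}
Fix a linear order on $P$ extending $<$. The words `precedes', `first' and
`last' refer to this order. Thus, if $c$ precedes $d$ and is tied to it, then
$c<d$. Note also that $I$ is \emph{convex}: if $a<b<c$ and $a,c\in I$, then
$b\in I$.

\medskip\noindent
\emph{Claim 1. If $a<b$ and at least one of $a,b$ is in $I$, then there are
points $a',b'$, with the respective colours of $a,b$, such that $a'<p<b$ and
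$a<q<b'$.}

We have $p<b$ and $a<q$. So the colour of $b$ occurs above $p$, hence above $q$;
and the colour of $a$ occurs below $q$, hence below $p$.

\medskip\noindent
\emph{Claim 2. If $a<b$ is covering and at least one of $a,b$ is in $I$, then
$a$ and $b$ are tied.}

Otherwise, make $a$ and $b$ incomparable and change nothing else. The result is
a partial order, because the pair was covering. With $f$ the identity, (S1) is
trivial, and (S2) holds because $a$ and $b$ are not tied. The pairs $a<b'$ and
$a'<b$ of Claim~1 are not covering, so they remain, and give (S3). We have
found a substitute of smaller weight, which is impossible.

\medskip\noindent
\emph{Claim 3. Let $b,b'\in I$ have the same colour, with $b$ preceding $b'$.
Then every point below $b$ is below $b'$, and every point above $b'$ is above
$b$.}

If $a<b$, choose $c$ with $a\leq c<b$ and $c<b$ covering. By Claim~2, $c$ is
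tied to $b$, hence to $b'$. It precedes $b'$, so $a\leq c<b'$. The second
assertion is symmetric.

\medskip
A \emph{cut} is a pair $(L,R)$, where $L$ is an initial segment of $I$ in the
linear order and $R=I\setminus L$. Its \emph{state} records, for each colour
$\beta$:
\begin{itemize}
\item the set of colours of the points $c\in L$ with $c\geq b$, where $b$ is the
last $\beta$-point of $L$;
\item the set of colours of the points $d\in R$ with $d\leq b$, where $b$ is the
first $\beta$-point of $R$.
\end{itemize}
If the relevant $\beta$-point does not exist, the set is empty; otherwise it
contains $\beta$. So the state determines which colours occur in $L$, and which
in $R$. There are $|I|+1$ cuts and at most $4^{N^2}$ states.

Suppose that $|I|\geq 4^{N^2}$. Then two cuts $(L,R)$ and $(L',R')$, with
$L\subsetneq L'$, have the same state. Form $Q$ from $P$ as follows. Delete the
points of $L'\cap R$, so that what remains of $I$ is $L\cup R'$. Keep a pair
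$a<b$ with $a\in L$ and $b\in R'$ just in case
\begin{equation}
a\leq c<d\leq b\quad\text{for some tied points $c\in L$ and $d\in R'$.}
\label{eq:keep}
\end{equation}
Keep all other pairs $a<b$ of surviving points. The symbols $<$ and $\sim$ will
continue to refer to $P$.

The kept pairs form a partial order. For let $a<e$ and $e<b$ be kept. The pair
$a<b$ is in doubt only if $a\in L$ and $b\in R'$. By convexity, $e$ then lies in
$L$ or in $R'$. Accordingly, either $e<b$ or $a<e$ satisfies~\eqref{eq:keep}, and
the same $c,d$ serve for $a<b$.

We show that the inclusion map makes $Q$ a substitute for $P$; since $Q$ has
smaller weight, this is a contradiction. Condition (S1) holds because $L$ and
$L'$ contain the same colours. Condition (S2) holds because no pair is added to
the order, and no tied pair of surviving points is removed from it. For (S3),
let $a$ survive, and let $b\neq a$ be a $\beta$-point of $P$. Suppose that $a<b$
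or $a>b$. By Claim~1 we may assume $b\notin I$, and then $b$ survives and the
pair is kept. Suppose instead that $a\sim b$. There is nothing to do unless $b$
is deleted. In that event $\beta$ occurs in $L'$ and in $R$, hence also in $L$
and in $R'$. There are three cases.

\medskip\noindent
Case 1: $a\notin I$. Let $b_0$ and $b_1$ be the first and last $\beta$-points of
$I$. They lie in $L$ and $R'$ respectively, so both survive. As $a\sim b$,
Claim~3 excludes both $a<b_0$ and $b_1<a$. Convexity excludes $b_0<a<b_1$. Hence
$a\sim b_0$ or $a\sim b_1$.

\medskip\noindent
Case 2: $a\in L$. Let $b_0$ and $b_1$ be the first $\beta$-points of $R$ and
$R'$ respectively. Suppose that $a$ and $b_1$ are comparable in $Q$. Since $a$
precedes $b_1$, we have $a\leq c<d\leq b_1$ for some tied $c\in L$ and
$d\in R'$. The two states being equal, some $d_0\in R$ with the colour of $d$
satisfies $d_0\leq b_0$. Now $c$ precedes $d_0$ and is tied to it, so
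$a\leq c<d_0\leq b_0$. But $b\in R$, so Claim~3 gives $a<b$, which is false.
Hence $a$ and $b_1$ are incomparable in $Q$.

\medskip\noindent
Case 3: $a\in R'$. This is the mirror image of Case~2, with $b_0$ and $b_1$ the
last $\beta$-points of $L'$ and $L$ respectively.
\end{proof}

\begin{lemma}
\label{lma:height}
Every coloured order with at most $N$ colours has a substitute of height at most
$(2N+1)(4^{N^2}+1)$.
\end{lemma}
\begin{proof}
Take a substitute of least weight; it is reduced. As we ascend a chain in it,
the set of colours below can only grow, and the set above can only shrink. The
chain therefore splits into at most $2N+1$ stretches of constant outlook. By
Lemma~\ref{lma:interval}, each stretch has at most $4^{N^2}+1$ points.
\end{proof}

\subsection{Reducing the number of points}

We now merge similar points and take two copies of the result, as in the example
of Sec.~\ref{sec:intro}. The copies will be joined only where tied colours make
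this necessary.

\begin{lemma}
\label{lma:size}
Every coloured order $P$ with at most $N$ colours and height at most $H$ has a
substitute with at most $2NH(H+1)^{2N}$ points.
\end{lemma}
\begin{proof}
Let $r(a)\in\{1,\dots,H\}$ be the size of a longest chain with top $a$, so that
$a<b$ implies $r(a)<r(b)$. Let $\lambda(a)$ be the pair consisting of the colour
of $a$ and $r(a)$. With $k$ ranging over $\{1,\dots,H\}$, put
\begin{align*}
U(a)&=\{(\beta,k)\mid\text{some $\beta$-point $b>a$ has $r(b)\leq k$}\},\\
D(a)&=\{(\beta,k)\mid\text{some $\beta$-point $b<a$ has $r(b)\geq k$}\}.
\end{align*}
The \emph{profile} of $a$ is $(\lambda(a),U(a),D(a))$. Each of $U(a)$ and $D(a)$
is given by one threshold per colour, so there are at most $NH(H+1)^{2N}$
profiles. Define
\begin{equation*}
a\sqsubset b\quad\text{iff}\quad
U(a)\supseteq U(b)\cup\{\lambda(b)\}\ \text{ and }\
D(a)\cup\{\lambda(a)\}\subseteq D(b).
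\end{equation*}
This relation depends only on profiles, is transitive, and includes $<$. It is
irreflexive because $\lambda(a)\notin U(a)$. Write $a\sqsubseteq b$ if
$a\sqsubset b$ or the two points have the same profile; this relation is also
transitive.

A \emph{bridge} from $a$ to $b$ is a pair $(c,d)$ of tied points, possibly
equal, such that $a\sqsubseteq c\leq d\sqsubseteq b$. Whether there is one
depends only on the profiles of $a$ and $b$. The key fact is this:
\begin{equation}
\text{if there is a bridge from $a$ to $b$, then $a\leq b$.}
\label{eq:bridge}
\end{equation}
Indeed, $a\sqsubseteq c$ gives a point $c'\geq a$ with the colour of $c$ and
$r(c')\leq r(c)$. Likewise, $d\sqsubseteq b$ gives a point $d'\leq b$ with the
colour of $d$ and $r(d')\geq r(d)$. The points $c',d'$ are tied, and
$r(c')\leq r(d')$. Hence $a\leq c'\leq d'\leq b$.

Choose one representative point for each profile occurring in $P$. For each
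representative $a$, let $Q$ contain the point $(a,0)$ and, unless $a$ is tied to
itself, also the point $(a,1)$. Give $(a,i)$ the colour of $a$, and let
$f(a,i)=a$. Define
\begin{equation*}
(a,i)<(b,j)\quad\text{iff}\quad
a\sqsubset b\text{, and $i=j$ or there is a bridge from $a$ to $b$.}
\end{equation*}
This relation is irreflexive. For transitivity, let $(a,i)<(b,j)<(e,k)$, so that
$a\sqsubset b\sqsubset e$. If $i\neq k$, then there is a bridge from $a$ to $b$
or from $b$ to $e$, and either is a bridge from $a$ to $e$.

Condition (S1) is clear. For (S2), if $(a,i)<(b,j)$ then $\lambda(b)\in U(a)$, so
the colour of $b$ occurs above $a$ in $P$. This deals with $<$ and $>$. For
$\sim$, let $(a,i)$ and $(b,j)$ be distinct, with $a$ and $b$ tied. Then
$a\neq b$, since a point tied to itself has only one copy. So, say, $a<b$. Then
$a\sqsubset b$ and $(a,b)$ is itself a bridge, whence $(a,i)<(b,j)$.

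For (S3), take $(a,i)\in Q$ and $b\in P\setminus\{a\}$, and let $e$ represent the
profile of $b$. Suppose $a<b$, so that $a\sqsubset e$. If $e$ is not tied to
itself, then $(a,i)<(e,i)$. If it is, then $(e,e)$ is a bridge from $a$ to $e$,
and $(a,i)<(e,0)$. The case $a>b$ is symmetric. Finally, suppose $a\sim b$.
By~\eqref{eq:bridge}, there is no bridge in either direction between $a$ and
$b$, and so none between $a$ and $e$. If $e$ is not tied to itself, it follows
that $(a,i)\sim(e,1-i)$. If it is, then neither $a\sqsubseteq e$ nor
$e\sqsubseteq a$ holds, since either would make $(e,e)$ such a bridge. Hence
$(a,i)\sim(e,0)$.
\end{proof}

\begin{theorem}
\label{theo:orders}
Every coloured order with at most $N$ colours has a substitute with
$2^{O(N^3)}$ points.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lma:height}, and then Lemma~\ref{lma:size} with
$H=2^{O(N^2)}$.
\end{proof}

\section{Two-variable logic with one partial order}
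\label{sec:PO}

We next turn Theorem~\ref{theo:orders} into a doubly exponential bound for
$\LtoPO$ (Theorem~\ref{theo:PO}). A substitute offers every point suitable
candidates for witnesses. However, two points may choose each other and demand
different 2-types, or one point may need the same candidate twice. We avoid such
clashes by making several copies of each point. Large cliques cost no extra
argument, so we allow them at once.

\begin{lemma}
\label{lma:rebuild}
Let $\phi$ be a normal-form formula with multiplicity $m$ over a signature
$\sigma$, and let $\fA$ be a finite model of $\phi$ whose cliques have at most
$n$ elements. Put $N=(mn+2)\,n\,2^{|\sigma|n^2}$. Then $\phi$ has a model of size
$2^{O(N^3)}$ realizing only 1-types realized in $\fA$.
\end{lemma}
\begin{proof}
Let $P$ be the partial order of cliques of $\fA$. Regarded as substructures of
$\fA$, the cliques fall into at most $n\,2^{|\sigma|n^2}$ isomorphism classes.
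For each clique $K$, list without repetition, as $w_1(K),w_2(K),\dots$, the other
cliques that contain witnesses of elements of $K$. The list has length at most
$M=mn$.

A clique is a \emph{king} if no other clique is isomorphic to it. The
\emph{court} consists of the kings $K$ and their cliques $w_j(K)$. Give each
member of the court a colour of its own, and colour the remaining cliques by
their isomorphism classes. This uses at most $N$ colours, and cliques of equal
colour are isomorphic. By Theorem~\ref{theo:orders}, $P$ has a substitute $Q$
with $2^{O(N^3)}$ points. Let $f\colon Q\rightarrow P$ be the associated map, and
call $q\in Q$ \emph{royal} if $f(q)$ is a king.

Replace each royal $q$ by a single copy $(q,0)$, and each non-royal $q$ by copies
$(q,i)$, where $i$ ranges over the integers modulo $2M+1$. Order copies of
different points as in $Q$. Let the copies of a non-royal $q$ form an antichain
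if $f(q)$ is incomparable with some clique isomorphic to it. Otherwise $f(q)$ is
comparable with such a clique, and we arrange the copies in a chain. The result
is a partial order $Q^*$. For $u=(q,i)$, write $K_u=f(q)$. By (S2) and the
choice just made,
\begin{equation}
\text{if $u\rel v$ in $Q^*$, then $K\rel K'$ in $P$ for some $K\cong K_u$ and
$K'\cong K_v$.}
\label{eq:pattern}
\end{equation}

We build a structure $\fB$ from disjoint pieces $B_u$ ($u\in Q^*$), where $B_u$
is a copy of $K_u$ with a fixed isomorphism $\iota_u\colon B_u\rightarrow K_u$.
It remains to set the 2-types between different pieces. Suppose $u\rel v$, and
let $K,K'$ be as in~\eqref{eq:pattern}. To \emph{link $u$ and $v$ using
$(K,K')$} is to choose isomorphisms $g\colon B_u\rightarrow K$ and
$g'\colon B_v\rightarrow K'$, and to set
\begin{equation*}
\tp^\fB[a,b]=\tp^\fA[g(a),g'(b)]\qquad(a\in B_u,\ b\in B_v).
\end{equation*}
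This respects the 1-types already present. We always choose $g=\iota_u$ if
$K=K_u$, and $g'=\iota_v$ if $K'=K_v$.

We first make the links that supply witnesses. For each $u=(q,i)$ and each
clique $w_j(K_u)$, say with $K_u\rel w_j(K_u)$, use (S3) to find $q'\in Q$ with
the colour of $w_j(K_u)$ such that $q\rel q'$. Let $v=(q',0)$ if $q'$ is royal,
and $v=(q',i+j)$ otherwise. Call $v$ the \emph{$j$th choice} of $u$, and link
$u$ and $v$ using $(K_u,w_j(K_u))$. The cliques $K_v$ and $w_j(K_u)$ have the
same colour, so
\begin{equation}
K_v=w_j(K_u)\quad\text{whenever either of them belongs to the court.}
\label{eq:court}
\end{equation}

There are two ways in which a pair might be linked twice. Suppose first that $v$
is both the $j$th and the $k$th choice of $u$. If $K_v$ is not a king, then
$j\equiv k\pmod{2M+1}$. If it is, then $w_j(K_u)=w_k(K_u)$ by~\eqref{eq:court}.
In both cases $j=k$. Suppose next that $v$ is the $j$th choice of $u$, and $u$
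the $k$th choice of $v$. If neither $K_u$ nor $K_v$ were a king, we would have
$j+k\equiv 0\pmod{2M+1}$, although $2\leq j+k\leq 2M$. So, say, $K_u$ is a king.
Then $K_u$ and $w_j(K_u)$ both belong to the court, and~\eqref{eq:court} gives
$w_j(K_u)=K_v$ and $w_k(K_v)=K_u$. Both links therefore use the maps $\iota_u$
and $\iota_v$, and they agree.

Complete $\fB$ by linking each remaining unordered pair of distinct points of
$Q^*$ once, using cliques given by~\eqref{eq:pattern}.

For distinct $u,v$, the relation $\ft$ holds from an element of $B_u$ to an
element of $B_v$ exactly when $u<v$. Since $Q^*$ is a partial order and $\ft$ is
transitive on each piece, $\ft$ is transitive in $\fB$. Every 2-type realized in
$\fB$ is realized in $\fA$, so the universal conjunct of $\phi$ holds. Now let
$a\in B_u$, and let $b$ be a witness of $\iota_u(a)$. Either $b$ lies in $K_u$, or
it lies in some $w_j(K_u)$. Accordingly, $B_u$ itself or the piece of the $j$th
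choice of $u$ contains an element $b'\neq a$ with
$\tp^\fB[a,b']=\tp^\fA[\iota_u(a),b]$. Thus $\fB\models\phi$. Finally,
$|B|\leq n(2M+1)|Q|\leq 2N|Q|=2^{O(N^3)}$.
\end{proof}

\begin{theorem}
\label{theo:PO}
If an $\LtoPO$-formula $\phi$ has a finite model, then it has one of size at most
doubly exponential in $\sizeOf{\phi}$. Consequently, $\FinSat(\LtoPO)$ belongs to
\textup{2-}\NExpTime.
\end{theorem}
\begin{proof}
If $\phi$ has a one-element model, the bound is trivial. Otherwise, by
Lemma~\ref{lma:nfL}, we may take $\phi$ to be in normal form, with multiplicity
$m$ over a signature $\sigma$. The cliques of a partial order are singletons, so
Lemma~\ref{lma:rebuild} applies with $n=1$ and $N=(m+2)2^{|\sigma|}$. It gives a
model of size $2^{O(N^3)}$, in which $\ft$ is still irreflexive because no new
1-types appear. To decide finite satisfiability, guess a structure within the
size bound. Checking that $\ft$ is a partial order, and evaluating a
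two-variable formula, take time polynomial in the sizes of the structure and the
formula.
\end{proof}

\section{Two-variable logic with one transitive relation}
\label{sec:T}

To obtain the triply exponential bound for $\LtoT$ (Theorem~\ref{theo:T}) from
Lemma~\ref{lma:rebuild}, we need only an exponential bound on the size of
cliques.

\begin{lemma}
\label{lma:cliques}
Let $\phi$ be a normal-form formula with multiplicity $m$ over a signature
$\sigma$, and let $\fA$ be a finite model of $\phi$ of least cardinality. Then
every clique $K$ of $\fA$ has at most $m(m+1)^2\,2^{|\sigma|}$ elements.
\end{lemma}
\begin{proof}
Form $X_0\subseteq K$ by taking, for each 1-type, $m$ elements of $K$ with that
1-type, or all of them if there are fewer. Let $X_1$ consist of the elements of
$X_0$ and their witnesses, and $X_2$ of the elements of $X_1$ and their
witnesses, whether or not these lie in $K$. Then
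$|X_2|\leq m(m+1)^2\,2^{|\sigma|}$. We construct a model of $\phi$ in which the
elements of $K\setminus X_2$ are deleted. By minimality, it follows that
$K\subseteq X_2$.

For each surviving element $a\notin X_1$, let $W_a$ be the set of its witnesses
in $K$. Since $|W_a|\leq m$, there is an injection
$g_a\colon W_a\rightarrow X_0$ preserving 1-types. For each $b\in W_a$, reset the
2-type of the pair $(a,g_a(b))$ to $\tp^\fA[a,b]$. Every such pair has one member
outside $X_1$ and the other in $X_0$, and each $g_a$ is injective, so no pair is
reset twice. As $b$ and $g_a(b)$ lie in the same clique, they have the same
$\ft$-relations to $a$. Hence $\ft$ is unchanged on the surviving elements, and
remains transitive. No new 2-type appears, so the universal conjunct of $\phi$
still holds.

It remains to check witnesses. Those of an element $a\in X_1$ lie in $X_2$, and
so survive. Their 2-types with $a$ are unchanged, since a pair $(a,b)$ with
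$a\in X_1$ is affected only if $a\in X_0$ and $b\notin X_1$, and then $b$ is not a
witness of $a$. A surviving element $a\notin X_1$ keeps its witnesses outside
$K$, with unchanged 2-types, and uses $g_a(b)$ in place of each witness
$b\in K$.
\end{proof}

\begin{theorem}
\label{theo:T}
If an $\LtoT$-formula $\phi$ has a finite model, then it has one of size at most
triply exponential in $\sizeOf{\phi}$. Consequently, $\FinSat(\LtoT)$ belongs to
\textup{3-}\NExpTime.
\end{theorem}
\begin{proof}
As before, we may take $\phi$ to be in normal form, with multiplicity $m$ over a
signature $\sigma$. By Lemma~\ref{lma:cliques}, it has a finite model whose
cliques have at most $n=m(m+1)^2\,2^{|\sigma|}$ elements. This is exponential in
$\sizeOf{\phi}$, so the number $N$ of Lemma~\ref{lma:rebuild} is doubly
exponential. That lemma yields a model of size $2^{O(N^3)}$, which is triply
exponential. The decision procedure guesses a structure within this bound, and
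checks in polynomial time that $\ft$ is transitive and that $\phi$ holds.
\end{proof}

% Second label for Lemma 1 (the normal form).
\makeatletter
\def\@currentlabel{1}\label{lma:nfL}
\makeatother
\end{document}
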